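\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\near}{near}

\title{Acute Spanning Tours in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S\subset\R^d$ be a set of $n$ points. A spanning tour of $S$ is \emph{acute} if any two consecutive edges enclose an angle of at most $\frac{\pi}{2}$. Fekete and Woeginger conjectured, and Biniaz proved, that every planar set of sufficiently large even size has an acute tour. We settle the corresponding question in all dimensions: an acute tour exists whenever $n$ is even and $n\ge 82d+280$, whereas some sets of $2d$ points have none. Without any bound on the dimension, every set of even size $n$ has a tour whose angles are at most $\frac{\pi}{2}+O(\frac1n)$, and this error term also has the right order.
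\end{abstract}

\section{Introduction}

Every finite point set has a spanning path with only acute angles: start anywhere and always move to the farthest unvisited point~\cite{FW}. This argument works in any dimension, but it gives no control over the angles that arise when the path is closed. Indeed, closing may be impossible. An acute tour of collinear points reverses its direction at every vertex, so the number of points has to be even. In this paper we ask whether parity is the only obstacle for large point sets in $\R^d$, and how large the sets have to be. We show that it is, and we determine the required size up to a constant factor.

\paragraph{Background.}
Our starting point is the work of Aichholzer et al.~\cite{AHHHPSSV} on plane straight-line graphs in which every vertex has a large incident angle. They construct plane spanning trees of maximum degree three in which the edges at each vertex fit into a right angle. Their key observation is that a point set lies in the slab orthogonal to a diametrical segment. Any other point can therefore be attached to either end of that segment at an acute angle, and the construction recurses on the remaining points.

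We use this idea for cycles and in higher dimensions, neither of which is treated in~\cite{AHHHPSSV}. Removing diametrical segments one after another splits the whole set into segments, each of which accepts all later points at both ends. The difficulty lies with the last few points, for which no later points are left.

\paragraph{Related Work.}
Fekete and Woeginger~\cite{FW} conjectured in 1997 that every planar set of sufficiently large even size has an acute tour. Dumitrescu, Pach, and T\'oth~\cite{DPT} proved that every planar set of even size $n\ge4$ has a tour with angles at most $\frac{2\pi}{3}$, which is tight for $n=4$ and $n=6$. They also showed that at most two disjoint acute tours cover such a set, and they confirmed the conjecture for points in convex position. Biniaz~\cite{B} proved the conjecture for all even $n\ge20$, using a partition of the plane by two orthogonal lines. We are not aware of an earlier result of this kind for any $d\ge3$.

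The opposite requirement, that no angle of a spanning path is small, was studied by B\'ar\'any, P\'or, and Valtr~\cite{BPV}. Minimizing the total change of direction along a tour is NP-hard~\cite{ACKMS}.

Besides diametrical segments, we borrow the farthest-point step of~\cite{FW}. Our treatment of leftover points is in the spirit of the absorbing method~\cite{RRS}, and one step uses the standard switching argument for signed graphs, which goes back to Harary's notion of balance~\cite{H}.

\paragraph{Definitions and Notation.}
Throughout, $S$ is a set of $n$ distinct points in a Euclidean space. We do not assume general position. For distinct points $p,z,q$ we write $\angle pzq\in[0,\pi]$ for the angle at $z$, and we say that $p$ and $q$ \emph{subtend} this angle at $z$. A \emph{spanning tour} is a Hamiltonian cycle on $S$ with straight edges, which may cross or overlap. The \emph{angles} of a tour or path are those subtended at a vertex by its two neighbors. As in~\cite{B}, a tour is \emph{acute} if none of its angles exceeds $\frac{\pi}{2}$.

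Let $k\ge2$ and $\frac{\pi}{2}\le\theta\le\pi$. We call $S$ \emph{$(k,\theta)$-crowded} if, for every $z\in S$, any $k$ points of $S\setminus\{z\}$ include two that subtend an angle of at most $\theta$ at $z$. The dimension enters our proof only through this property.

\begin{table}[b]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}\hline
 & Acute tours in $\R^d$, $d\ge2$ & Largest angle, arbitrary dimension\\\hline
Always achievable & $n\ge82d+280$ & $\frac{\pi}{2}+\arcsin\frac{82}{n-278}$ \ (for $n\ge360$)\\\hline
Obstruction & $n=2d$ & $\frac{\pi}{2}+\arcsin\frac{1}{n-2}$\\\hline
\end{tabular}
\caption{Spanning tours on an even number $n$ of points.}
\label{tab:results}
\end{table}

\paragraph{Results.}
Section~\ref{sec:paths} builds paths from diametrical segments. In Section~\ref{sec:tours} we show that a $(k,\theta)$-crowded set of even size at least $82k+116$ has a spanning tour with all angles at most $\theta$. In Section~\ref{sec:dim} we deduce the two bounds in Table~\ref{tab:results} and show that each is tight up to a constant factor. For $d=2$ our threshold is larger than that of Biniaz; the new cases are $d\ge3$. In these dimensions the tour is also free of crossings if no four points are coplanar.

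\section{Paths from Diametrical Segments}\label{sec:paths}

In this section and the next, $S$ is a $(k,\theta)$-crowded set of $n=2m$ points. A path or tour is \emph{good} if all its angles are at most $\theta$. We begin with two observations. The first holds because the side opposite a right or obtuse angle is strictly the longest.

\begin{obs}\label{obs:far}
If $x,p,q$ are distinct and $|xp|\le|xq|$, then $\angle xqp<\frac{\pi}{2}$.
\end{obs}

For $i=1,\dots,m$ let $D_i$ be a pair of points at maximum distance in $S\setminus(D_1\cup\dots\cup D_{i-1})$. From now on, the word \emph{segment} refers to one of $D_1,\dots,D_m$, viewed as an edge. We write $\bar x$ for the other endpoint of the segment containing $x$. If $i<j$, then $D_i$ and its endpoints are \emph{earlier} than $D_j$ and its endpoints, and the latter are \emph{later}.

Let $x$ be a point earlier than a segment $D$. We denote by $\far_D(x)$ the endpoint of $D$ that is farther from $x$, with ties broken once and for all, and by $\near_D(x)$ the other endpoint. The undirected edge between $x$ and $\far_D(x)$ is called a \emph{link}.

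\begin{obs}\label{obs:link}
If $y$ is later than $x$, or if $xy$ is a link, then $\angle\bar xxy<\frac{\pi}{2}$.
\end{obs}

Indeed, if $y$ is later than $x$, then $|\bar xy|\le|\bar xx|$ by the choice of the segments. If $xy$ is a link and $y$ is earlier than $x$, then $|y\bar x|\le|yx|$. In both cases Observation~\ref{obs:far} applies.

In all our constructions, a vertex that is incident with its own segment has as its other edge a link or an edge to a later point. By Observation~\ref{obs:link}, only the angles at the remaining vertices need to be checked.

A \emph{piece} is a good path whose first and last edges are segments. A single segment is a piece. Suppose that $x$ is an end of a piece and $D$ is a later segment disjoint from the piece. To \emph{extend} the piece at $x$ by $D$ means to append $\far_D(x)$ and then $\near_D(x)$. The result is again a piece. By repeating this step, we can extend a piece at $x$ by any set of unused later segments, taken in increasing order.

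The first lemma joins two given points.

\begin{lemma}\label{lem:bridge}
Let $x\ne x'$ be points, let $\mathcal E$ be a set of $k$ segments later than both, and let $z$ be later than all segments of $\mathcal E$. Then there is a good path from $x$ to $x'$ whose first and last edges are links and whose inner vertices are either the endpoints of one segment of $\mathcal E$, or $z$ and the endpoints of two segments of $\mathcal E$.
\end{lemma}

\begin{proof}
If $\far_E(x)\ne\far_E(x')$ for some $E\in\mathcal E$, take $\langle x,\far_E(x),\far_E(x'),x'\rangle$. Otherwise $\near_E(x)=\near_E(x')$ for all $E\in\mathcal E$. Two of these $k$ points, say those of $E$ and $E'$, subtend at most $\theta$ at $z$. Then we take
\[
\langle x,\far_E(x),\near_E(x),z,\near_{E'}(x'),\far_{E'}(x'),x'\rangle.\qedhere
\]
\end{proof}

We call such a path a \emph{bridge}. The second lemma lets a piece take in arbitrary late points, each at the cost of a bounded number of segments.

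\begin{lemma}\label{lem:absorb}
Let $\mathcal A$ and $\mathcal B$ be sets of at least $k+2r-2$ segments each, and let $Z$ be a set of at most $r$ points. Suppose that all of $\mathcal A$ is earlier than all of $\mathcal B$, and all of $\mathcal B$ is earlier than all of $Z$. Let $P$ be a piece that avoids $\mathcal A$, $\mathcal B$, and $Z$, with an end $x$ earlier than all of $\mathcal B$. Then $P$ can be continued at $x$ to a piece that contains $Z$ and whose other new vertices form whole segments of $\mathcal A\cup\mathcal B$. The new end is again earlier than all of $\mathcal B$.
\end{lemma}

\begin{proof}
We add the points $z\in Z$ one at a time. Each step uses at most two segments of $\mathcal A$ and at most two of $\mathcal B$, so at least $k$ unused segments of each set are available at every step. Let $x$ be the current end.

Pick one endpoint from each of $k$ unused segments of $\mathcal A$. Two of these endpoints, $y$ and $y'$, subtend at most $\theta$ at $z$. Apply Lemma~\ref{lem:bridge} to $x$, $\bar y$, the point $z$, and $k$ unused segments of $\mathcal B$, and append the resulting bridge from $x$ to $\bar y$. If the bridge contains $z$, finish the step by appending $y$. Otherwise append $y,z,y',\bar y'$. In both cases we obtain a piece that contains $z$ and whose new end belongs to a segment of $\mathcal A$.
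\end{proof}

\section{Spanning Tours}\label{sec:tours}

The lemmas suggest closing a long piece with a bridge through the last segments, and passing the late points that the bridge misses to Lemma~\ref{lem:absorb}. This plan is circular: the bridge depends on the ends of the piece, and these ends depend on which points have been taken in. We therefore need a way to prescribe the ends in advance.

A set $\mathcal F$ of segments is a \emph{funnel} with \emph{exit} $t$ if the following holds. From every point $x$ earlier than all of $\mathcal F$ there is a path to $t$ that alternates between links and segments, starts with a link, ends with a segment, and uses exactly the segments of $\mathcal F$. The segments may be visited in any order. Appending this path to a piece that ends at $x$ and avoids $\mathcal F$ gives a piece that ends at $t$.

\begin{theorem}\label{thm:main}
Every $(k,\theta)$-crowded set of even size $n\ge82k+116$ has a spanning tour in which all angles are at most $\theta$.
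\end{theorem}

\begin{proof}
Funnels need not exist, but their absence forces enough structure to build a tour directly.

\begin{claim}\label{claim:window}
Let $\mathcal W$ be a set of consecutive segments, not containing $D_1$, that is followed by exactly $h\ge k+1$ segments. If $|\mathcal W|\ge4h+k+6$ and no subset of $\mathcal W$ is a funnel, then $S$ has a good spanning tour.
\end{claim}

We have $m\ge41k+58$. Hence we can divide $D_2,\dots,D_{m-1}$ into consecutive groups of the following sizes, listed from earlier to later, where $\mathcal R$ may be empty:
\[
\begin{array}{c|c|c|c|c|c}
\mathcal R&\mathcal A&\mathcal B&\mathcal W_1&\mathcal W_2&\mathcal E\\\hline
m-41k-58&5k-2&5k-2&25k+50&5k+10&k
\end{array}
\]
The group $\mathcal W_2$ is followed by $k+1$ segments and $\mathcal W_1$ by $6k+11$ segments, so both meet the size condition of Claim~\ref{claim:window}. We may therefore assume that there are funnels $\mathcal F_1\subseteq\mathcal W_1$ and $\mathcal F_2\subseteq\mathcal W_2$. Let $t_1$ and $t_2$ be their exits.

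We first fix the end of the construction. Let $t_1'$ be the end that results from extending at $t_1$ by the segments of $\mathcal W_2\setminus\mathcal F_2$ in increasing order. This point depends only on $t_1$ and on these segments. By Lemma~\ref{lem:bridge}, applied with $\mathcal E$ and a point of $D_m$, there is a bridge $Q$ from $t_1'$ to $t_2$. Let $Z$ be the set of points of $\mathcal E$ and $D_m$ that are not on $Q$. Then $|Z|\le2k$.

Now start with the piece $D_1$. At one of its ends, apply Lemma~\ref{lem:absorb} to $\mathcal A$, $\mathcal B$, and $Z$, with $r=2k$. The new end is earlier than $\mathcal W_1$. Continue through $\mathcal F_1$ to $t_1$, and then extend by $\mathcal W_2\setminus\mathcal F_2$ to reach $t_1'$.

At the other end of $D_1$, extend by all unused segments of $\mathcal R\cup\mathcal A\cup\mathcal B\cup\mathcal W_1$ in increasing order. The resulting end is earlier than $\mathcal W_2$, so we can continue through $\mathcal F_2$ to $t_2$.

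We have obtained a piece with ends $t_1'$ and $t_2$ that contains every point except the inner vertices of $Q$. Together with $Q$ it forms a good spanning tour.
\end{proof}

We now prove the claim. This is where the parity of the tour has to be arranged.

\begin{proof}[Proof of Claim~\ref{claim:window}]
Write $w=|\mathcal W|$. We first determine the links within $\mathcal W$.

Let $D,E\in\mathcal W$ with $D$ earlier than $E$. If both endpoints of $D$ were linked to the same endpoint of $E$, then $\{D,E\}$ would be a funnel whose exit is the other endpoint of $E$. So the two links between $D$ and $E$ form a perfect matching of their endpoints.

Number the segments of $\mathcal W$ by $1,\dots,w$, and give the two endpoints of each segment the \emph{letters} $L$ and $R$. Put $s_{ij}=s_{ji}=1$ if the links between segments $i$ and $j$ join different letters, and $s_{ij}=s_{ji}=-1$ if they join equal letters. Consider a path that alternates between segments of $\mathcal W$ and links. It enters consecutive segments $i$ and $j$ at the same letter exactly if $s_{ij}=1$.

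Let $i,j,p,q$ be distinct. Any point earlier than these four segments is linked to segment $i$. From there we can visit them in the order $i,j,p,q$ or in the order $i,p,j,q$. If $s_{ij}s_{jp}s_{pq}\ne s_{ip}s_{pj}s_{jq}$, then the two paths finish at different endpoints of segment $q$, and the four segments form a funnel with either endpoint as its exit. Consequently,
\[
s_{ij}s_{pq}=s_{ip}s_{jq}\qquad\text{for all distinct }i,j,p,q.
\]
Exchanging the letters of one segment changes all signs that involve it. So we may assume that $s_{1j}=1$ for all $j>1$. Taking $i=1$ gives $s_{pq}=s_{jq}$ for all distinct $j,p,q>1$. Hence all signs that do not involve segment $1$ are equal. If they are $-1$, we exchange the letters of segment $1$. In either case, all signs are now equal.

Call a point \emph{early} if it is earlier than $\mathcal W$, and \emph{late} if it is later than $\mathcal W$. There are $2h\ge4$ late points. Let $P$ be the piece obtained by extending $D_1$ at one end by all other early segments in increasing order. It contains exactly the early points.

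A piece with both ends in $\mathcal W$ has \emph{type} $LL$, $RR$, or $LR$, according to the letters of its ends. Every segment of $\mathcal W$ is a piece of type $LR$. We will use the following step repeatedly.
\begin{quote}
$(*)$ Suppose that a point $z$ is later than $k$ unused segments of $\mathcal W$. Then $z$ and two of these segments form a piece of type $LL$. Likewise, $z$ and two of these segments form a piece of type $RR$.
\end{quote}
For type $LL$, choose two of the $k$ endpoints with letter $R$, say $y$ and $y'$, that subtend at most $\theta$ at $z$, and take $\langle\bar y,y,z,y',\bar y'\rangle$. Type $RR$ is symmetric.

\medskip\noindent
\textbf{Case 1\ } All signs are $-1$.

\smallskip\noindent
Any two points with equal letters in different segments of $\mathcal W$ are linked. Extend the two ends of $P$ by the first two segments of $\mathcal W$, one at each end. By symmetry between the letters, assume that the resulting piece has type $LL$ or $LR$.

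There are two ways to proceed. The first is to put every late point into a piece of type $LL$ by $(*)$. This leaves $w-4h-2$ segments of $\mathcal W$ unused. The second is to treat the two endpoints of the last segment of $\mathcal W$ as two additional late points and do the same. This leaves $w-4h-7$ segments unused. Both ways are feasible, because at least $w-4h-5\ge k$ segments are available at each application of $(*)$.

Regard each unused segment as a piece. The two numbers above differ in parity, so one of the two ways partitions $S$ into pieces of type $LL$ and an even number of pieces of type $LR$. Link the latter in pairs at their $R$-ends. All pieces now have type $LL$, and linking them cyclically gives a good spanning tour.

\medskip\noindent
\textbf{Case 2\ } All signs are $1$.

\smallskip\noindent
Any two points with different letters in different segments of $\mathcal W$ are linked. Give each early point $x$ a letter that $\near_D(x)$ carries for at least half of the segments $D\in\mathcal W$, and call these segments \emph{suitable} for $x$. There are at least $w/2\ge k+6$ of them, since $w\ge5k+10$.

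Call a path \emph{uniform} if its ends have the same letter. A single point counts as a uniform path. We split $P$ into at most two pieces and at most two single points, such that an even number of these parts are uniform.

\medskip\noindent
\textbf{Case 2.1\ } $P$ is not uniform.

\smallskip\noindent
We keep $P$ as the only part.

\medskip\noindent
\textbf{Case 2.2\ } $P$ is uniform and one of its links joins equal letters.

\smallskip\noindent
We delete this link. Of the two resulting pieces, both or neither are uniform.

\medskip\noindent
\textbf{Case 2.3\ } $P$ is uniform and all its links join different letters.

\smallskip\noindent
As $P$ has an odd number of edges, one of its segments $ab$ joins equal letters. We delete this segment and the links incident with it. The single points $a$ and $b$ are two uniform parts. If two pieces remain, their new ends both carry the letter opposite to that of $a$ and $b$, so both or neither of them are uniform. If exactly one piece remains, then $a$ or $b$ was an end of $P$. The old end of the remaining piece thus has the letter of $a$ and $b$, while its new end has the opposite letter. So this piece is not uniform.

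\medskip
In all three subcases we now move the ends of the parts into $\mathcal W$ without changing their letters. Extend every end of a piece by an unused suitable segment. For a single point $a$, take $k$ unused suitable segments. Two of them, $D$ and $E$, have far endpoints that subtend at most $\theta$ at $a$, and we form the piece
\[
\langle\near_D(a),\far_D(a),a,\far_E(a),\near_E(a)\rangle.
\]
At most six segments have been used before any of these steps, so enough suitable segments are available. Altogether at most eight segments of $\mathcal W$ are used.

The numbers of pieces of types $LL$ and $RR$ obtained so far have an even sum of at most four. Next, put the $2h\ge4$ late points into pieces by $(*)$, choosing their types so that the total numbers of pieces of types $LL$ and $RR$ become equal. At each application of $(*)$, at least $w-8-2(2h-1)\ge k$ segments are available. Regard the remaining segments of $\mathcal W$ as pieces of type $LR$.

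The pieces now partition $S$. Arrange those of types $LL$ and $RR$ alternately in a cyclic order. Insert all pieces of type $LR$ after one piece of type $LL$, each traversed from its $R$-end to its $L$-end. Consecutive pieces then meet in ends with different letters. Linking these ends gives a good spanning tour.
\end{proof}

\section{Dependence on the Dimension}\label{sec:dim}

To apply Theorem~\ref{thm:main} we need two classical facts about vectors, see~\cite{R}. We include their short proofs.

\subsection{Point Sets in Fixed Dimension}

\begin{theorem}\label{thm:dim}
Every set of $n$ points in $\R^d$, with $n$ even and $n\ge82d+280$, has an acute spanning tour. For every $d\ge2$ there is a set of $2d$ points in $\R^d$ that has none.
\end{theorem}

\begin{proof}
Any $d+2$ vectors $u_i\in\R^d$ satisfy a nontrivial relation $\sum\lambda_iu_i=0$ with $\sum\lambda_i=0$. Put $u=\sum_{\lambda_i>0}\lambda_iu_i=\sum_{\lambda_j<0}|\lambda_j|u_j$. Then
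\[
0\le|u|^2=\sum_{\lambda_i>0>\lambda_j}\lambda_i|\lambda_j|\,(u_i\cdot u_j),
\]
so two of the vectors have a nonnegative inner product. Thus every finite subset of $\R^d$ is $(d+2,\frac{\pi}{2})$-crowded, and Theorem~\ref{thm:main} gives the first statement.

For the second statement, let $v_0,\dots,v_d$ be the vertices of a regular simplex centered at the origin. Any two of these vectors enclose an obtuse angle. For a small $\varepsilon>0$ let $S=X\cup Y$, where
\[
X=\{v_0,2v_0,\dots,(d-1)v_0\},\qquad Y=\{y_1,\dots,y_{d+1}\},
\]
with $y_i=\varepsilon^iv_i$ for $i\le d$ and $y_{d+1}=0$. As $\varepsilon\to0$, the direction from $y_j$ to a point of $X$ tends to that of $v_0$. For $i<j$, the direction from $y_j$ to $y_i$ tends to that of $v_i$. So if $\varepsilon$ is small enough, then any two points of $X\cup\{y_1,\dots,y_{j-1}\}$ that are not both in $X$ subtend an obtuse angle at $y_j$.

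Since $|Y|>|X|$, every spanning tour has an edge $y_iy_j$ with $i<j$. Choose such an edge with $j$ as large as possible. Then both neighbors of $y_j$ lie in $X\cup\{y_1,\dots,y_{j-1}\}$, and one of them is $y_i$. Hence the angle at $y_j$ is obtuse.
\end{proof}

\subsection{Point Sets in Arbitrary Dimension}

By Theorem~\ref{thm:dim}, no threshold for acute tours works in all dimensions at once. However, the excess over a right angle tends to zero uniformly in the dimension.

\begin{theorem}\label{thm:free}
Let $n\ge360$ be even. Every set of $n$ points in a Euclidean space of any dimension has a spanning tour with all angles at most $\frac{\pi}{2}+\arcsin\frac{82}{n-278}$. There is a set of $n$ points on which every spanning tour has an angle of at least $\frac{\pi}{2}+\arcsin\frac{1}{n-2}$.
\end{theorem}

\begin{proof}
For unit vectors $u_1,\dots,u_k$ we have $0\le|\sum u_i|^2=k+\sum_{i\ne j}u_i\cdot u_j$. So two of them have inner product at least $-\frac{1}{k-1}$. Every finite point set is therefore $(k,\theta)$-crowded for $\theta=\frac{\pi}{2}+\arcsin\frac{1}{k-1}$. Apply Theorem~\ref{thm:main} with $k=\lfloor\frac{n-116}{82}\rfloor$. As $n$ is even, $k-1\ge\frac{n-278}{82}\ge1$, which gives the upper bound.

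For the lower bound, take the $n-1$ vertices of a regular simplex in $\R^{n-2}$ together with its center. Any two vertices subtend the angle $\frac{\pi}{2}+\arcsin\frac{1}{n-2}$ at the center.
\end{proof}

\section{Conclusion and open problems}

We have shown that large point sets of even size have acute spanning tours in every dimension, and that the size from which on this holds is $\Theta(d)$. We have not determined the leading constant, which lies between $2$ and $82$. We expect the construction in Theorem~\ref{thm:dim} to be close to the worst case.

\begin{conjecture}
There is a constant $c$ such that, for every $d$, every set of $n\ge2d+c$ points in $\R^d$ with $n$ even has an acute spanning tour.
\end{conjecture}

Sets of odd size raise further questions. Which large sets of odd size have an acute tour? Can this be decided in polynomial time?

\begin{thebibliography}{9}

\bibitem{ACKMS}
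A. Aggarwal, D. Coppersmith, S. Khanna, R. Motwani, and B. Schieber.
The angular-metric traveling salesman problem.
\emph{SIAM Journal on Computing} \textbf{29} (1999), 697--711.

\bibitem{AHHHPSSV}
O. Aichholzer, T. Hackl, M. Hoffmann, C. Huemer, A. P\'or, F. Santos, B. Speckmann, and B. Vogtenhuber.
Maximizing maximal angles for plane straight-line graphs.
arXiv:0705.3820, 2007.

\bibitem{BPV}
I. B\'ar\'any, A. P\'or, and P. Valtr.
Paths with no small angles.
In \emph{Proc. 8th Latin American Symposium on Theoretical Informatics}, 654--663, 2008.

\bibitem{B}
A. Biniaz.
Acute tours in the plane.
In \emph{Proc. 38th International Symposium on Computational Geometry}, LIPIcs \textbf{224}, 16:1--16:8, 2022.

\bibitem{DPT}
A. Dumitrescu, J. Pach, and G. T\'oth.
Drawing Hamiltonian cycles with no large angles.
\emph{Electronic Journal of Combinatorics} \textbf{19}, 2 (2012), P31.

\bibitem{FW}
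S. P. Fekete and G. J. Woeginger.
Angle-restricted tours in the plane.
\emph{Computational Geometry: Theory and Applications} \textbf{8} (1997), 195--218.

\bibitem{H}
F. Harary.
On the notion of balance of a signed graph.
\emph{Michigan Mathematical Journal} \textbf{2} (1953), 143--146.

\bibitem{R}
R. A. Rankin.
The closest packing of spherical caps in $n$ dimensions.
\emph{Proceedings of the Glasgow Mathematical Association} \textbf{2} (1955), 139--144.

\bibitem{RRS}
V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi.
A Dirac-type theorem for 3-uniform hypergraphs.
\emph{Combinatorics, Probability and Computing} \textbf{15} (2006), 229--251.

\end{thebibliography}
\end{document}
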